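\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}

\renewcommand{\O}{\mathcal{O}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\sing}{\mathrm{sing}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Imag}{Im}

\title[Fujiki relations and fibrations via Hamiltonian vector fields]
{Fujiki relations and fibrations of symplectic varieties via Hamiltonian vector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of Schwald's theorems on the Beauville--Bogomolov form and
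the fibrations of singular projective symplectic varieties. Hamiltonian vector
fields define derivations of the cohomology ring of a resolution. These yield the
Fujiki relations and the structure of all fibers without deformation theory,
terminal models or torsion-freeness theorems. We also give a short proof of the
theorem of Hwang and Matsushita that a smooth base of a fibration of a primitive
symplectic variety is a projective space.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Symplectic varieties}
The second cohomology of an irreducible symplectic manifold carries a quadratic
form that governs its intersection numbers \cite{Bea83,Fuj87}. Matsushita used this
form to show that all fibrations of such a manifold are Lagrangian
\cite{Mat99,Mat00}, and Hwang proved that a smooth base is a projective space
\cite{Hwa08}. Building on \cite{Mat01,Mat15}, Schwald extended these results to two
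classes of singular varieties \cite{Sch20}. Our aim is to prove his three theorems,
under the same hypotheses, by simpler means.

A \emph{reflexive $p$-form} on a normal variety $X$, that is, a section of
$\Omega_X^{[p]}$, is a holomorphic $p$-form on the smooth locus $X_\reg$. A finite
surjective morphism is \emph{quasi-\'etale} if it is \'etale in codimension one.

\begin{defi}[Symplectic varieties]
Let $X$ be a normal complex projective variety of dimension $2n$, and let $\omega$
be a reflexive $2$-form that is non-degenerate on $X_\reg$.
\begin{enumerate}
\item $(X,\omega)$ is \emph{symplectic} if the pullback of $\omega$ extends
holomorphically to every resolution.
\item A symplectic variety is \emph{irreducible symplectic} if $h^1(X,\O_X)=0$ and
$h^0(X,\Omega_X^{[2]})=1$.
\item A symplectic variety is \emph{primitive symplectic} if on each normal
quasi-\'etale cover of $X$ the algebra of reflexive forms is generated by the
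pullback of $\omega$.
\item A subvariety $Z\subset X$ is \emph{Lagrangian} if $\dim Z=n$,
$Z\not\subset X_\sing$, and $\omega$ restricts to zero on $Z_\reg\cap X_\reg$.
\end{enumerate}
\end{defi}

This is the terminology of \cite{Sch20}. In \cite{BL22,KL25} the words
``irreducible'' and ``primitive'' are interchanged.

\subsection{Main results}
The following are Theorems 2, 3 and 4 of \cite{Sch20}. We write $q_X$ for the
normalized Beauville--Bogomolov form, which is defined in Section~\ref{sec:form}.

\begin{thm}[Fujiki relations and index]\label{thm:fujiki}
For an irreducible symplectic variety $X$ of dimension $2n$ the following hold.
\begin{enumerate}
\item $\int_X\gamma^{2n}=\binom{2n}{n}\,q_X(\gamma)^n$ for all $\gamma\in H^2(X,\C)$.
\item On $H^2(X,\R)$ the form $q_X$ is real and non-degenerate, with $3$ positive
and $b_2(X)-3$ negative eigenvalues.
\end{enumerate}
\end{thm}

By a \emph{fibration} of $X$ we mean a surjective morphism $f\colon X\to B$ with
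connected fibers, where $B$ is normal and projective and $0<\dim B<\dim X$.

\begin{thm}[Fibrations of irreducible symplectic varieties]\label{thm:fib}
Every fibration $f\colon X\to B$ of an irreducible symplectic variety of dimension
$2n$ has these properties.
\begin{enumerate}
\item $B$ is $\Q$-factorial and klt, of dimension $n$ and Picard number one.
\item $f(X_\sing)$ is a proper closed subset of $B$.
\item The general fiber is an Abelian variety of dimension $n$ contained in $X_\reg$.
\item Each component of each fiber is Lagrangian. In particular it has dimension
$n$ and meets $X_\reg$.
\end{enumerate}
\end{thm}

\begin{thm}[Fibrations of primitive symplectic varieties]\label{thm:base}
Suppose in Theorem~\ref{thm:fib} that $X$ is primitive symplectic. Then
\begin{enumerate}
\item $-K_B$ is ample, and
\item $B\cong\P^n$ whenever $B$ is smooth.
\end{enumerate}
\end{thm}

The proofs of the Fujiki relation in \cite{Mat01} and \cite[Section~5]{BL22} rest on
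unobstructedness of deformations and the local Torelli theorem, and \cite{Sch20}
reduces to \cite{Mat01} through a terminal model. We only exponentiate a nilpotent
derivation of the cohomology ring of a resolution. For smooth $X$ these derivations
are well known: they are contractions with Kodaira--Spencer classes and belong to the
Lie algebra of Verbitsky and Looijenga--Lunts \cite{Ver96,LL97}. See \cite{Tig22}
for this algebra in the case of isolated singularities. The relation
$\gamma^{n+1}=0$ for isotropic classes, which we obtain from them, goes back to
Verbitsky and Bogomolov \cite{Ver96,Bog96}.

For Theorem~\ref{thm:fib}, both \cite{Sch20} and the later account
\cite[Section~2.3]{KL25} use Koll\'ar's torsion-freeness theorem and the symplectic
geometry of $X_\sing$ \cite{Kal06,Mat15}. The proof in \cite{Sch20} also needs
terminal models, a case of the Lipman--Zariski conjecture and a theorem of Fujino on
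the singularities of the base. None of these appears below. We read off the
properties of all fibers from the same derivations, by restricting one isotropic
class. Three simple arguments are taken over from earlier work: Matsushita's
computation of the Picard number \cite{Mat99}, the slicing argument for
$\Q$-factoriality in \cite[Section~1.3]{HM22}, and the use of Hamiltonian flows on the
general fiber, as in the Arnold--Liouville theorem and in \cite{KL25}.

For Theorem~\ref{thm:base}(1) we keep Schwald's cyclic cover, but the maximum
principle replaces Kawamata's results on the Iitaka conjecture and on abundance.
Part~(2) is deduced in \cite{Sch20} from Matsushita's singular version \cite{Mat15}
of Hwang's theorem. Here we prove it. The strategy is Hwang's, in the form given to
it by Bakker and Schnell \cite{BS}: if $B\not\cong\P^n$, the monodromy invariants
along minimal rational curves split the homology of the fibers over a finite cover
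of $B$, and this splitting has to be descended to $B$. Bakker and Schnell describe
the descent as the hardest part of their proof, and the proof of Li and Tosatti
\cite{LT24} depends on their work for this step. We achieve it by computing one
trace in a logarithmic frame. We need neither Matsushita's isomorphism
$R^if_*\O_X\cong\Omega^i_B$, nor canonical extensions, nor the irreducibility of the
variation of Hodge structure. To our knowledge this descent and the treatment of the
fibers are new. For smooth $X$, the recent preprint \cite{OAI26} removes the
smoothness assumption on $B$; we do not use it.

\subsection{Outline of the paper}
Section~\ref{sec:methods} states the general results that we quote and constructs
the derivations. Section~\ref{sec:form} applies them to isotropic classes, and
Section~\ref{sec:proofs} contains the proofs of the theorems. Two standard lemmas
are proved in the appendix.

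Besides textbook material, Theorems~\ref{thm:fujiki} and~\ref{thm:fib} require only
functorial resolution and the basic Hodge theory of rational singularities.
Sections~\ref{sec:metric} and~\ref{sec:curves} serve Theorem~\ref{thm:base} alone.
Like the earlier proofs, our proof of its second part uses the numerical
characterization of $\P^n$ by Cho, Miyaoka and Shepherd-Barron. It also uses
Deligne's global invariant cycle theorem.

\subsection{Conventions}
Varieties are irreducible and defined over $\C$. Sheaves and open sets refer to the
classical topology unless we say otherwise. Contraction with a vector field $v$ is
written $\iota_v$. Throughout, $(X,\omega)$ is an irreducible symplectic variety of
dimension $2n$, and $a\in H^2(X,\Q)$ is the class of a very ample divisor.

\section{Methods}\label{sec:methods}

\subsection{Lifting vector fields}
Local automorphisms, and hence local flows, lift to the functorial resolution. This
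gives the following general fact about normal varieties.

\begin{thm}[Functorial resolution, {\cite[Theorems~3.36, 3.45]{Kol07},
\cite[Corollary~4.7]{GKK10}}]\label{thm:res}
There is a projective resolution $\nu\colon Y\to X$, an isomorphism over $X_\reg$,
such that $E=\nu^{-1}(X_\sing)$ is a simple normal crossing divisor and the following
holds. For $U\subset X$ open, every holomorphic vector field on $U\cap X_\reg$
extends to a holomorphic vector field on $\nu^{-1}(U)$ that is tangent to all
components $E_i$ of $E$.\qed
\end{thm}

We fix this resolution and let $\sigma\in H^0(Y,\Omega_Y^2)$ be the extension of
$\omega$. It is closed because $Y$ is projective. We scale $\omega$ so that
$\int_Y(\sigma\bar\sigma)^n=1$. By Theorem~\ref{thm:res}, every holomorphic function
$\varphi$ on an open set $U\subset X$ has a \emph{Hamiltonian vector field}
\[
v_\varphi\in H^0\big(\nu^{-1}(U),T_Y(-\log E)\big),\qquad
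\iota_{v_\varphi}\sigma=d(\varphi\circ\nu),
\]
although $\sigma$ may degenerate along $E$.

\subsection{Hodge theory in degree two}
We recall the standard description of $H^2(X,\C)$. Symplectic singularities are
rational \cite[Proposition~1.3]{Bea00}, so $H^i(X,\O_X)=H^i(Y,\O_Y)$ for all $i$. The
exponential sequence gives $R^1\nu_*\Z=0$, so $\nu^*$ embeds $H^2(X,\Q)$ into
$H^2(Y,\Q)$. The image is a Hodge substructure \cite{Del74}. Rational singularities
are Du Bois \cite{Kov99}, which implies that $H^2(X,\C)\to H^2(X,\O_X)$ is
surjective. As $H^{2,0}(Y)=\C\sigma$, we obtain
\[
H^2(X,\C)=\C\sigma\oplus H^{1,1}(X)\oplus\C\bar\sigma\ \subset\ H^2(Y,\C).
\]
From now on we omit $\nu^*$ and take all products in $H^*(Y,\C)$. This does not
change integrals of top degree classes, since $\nu$ has degree one.

\subsection{Hamiltonian derivations}
The next proposition is our main tool.

\begin{pro}[Derivations]\label{pro:der}
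For every $\alpha\in H^{1,1}(X)$ there is a derivation $D_\alpha$ of the algebra
$H^*(Y,\C)$, of Hodge type $(-1,1)$, with the following properties.
\begin{enumerate}
\item $D_\alpha\sigma=\alpha$.
\item $D_\alpha$ preserves the kernel of $H^*(Y,\C)\to H^*(E_i,\C)$ for each $i$.
\item Suppose that $\alpha=c_1(L)$ for a line bundle $L$ on $X$ that is trivial on an
open set $U$. If $j\colon W\to Y$ is a morphism from a projective manifold with image
in $\nu^{-1}(U)$, then $j^*D_\alpha\beta=0$ for all $\beta\in H^{1,1}(Y)$.
\end{enumerate}
\end{pro}

\begin{proof}
The class $\alpha$ maps to zero in $H^2(X,\O_X)$, and $H^1(X,\O_X)=0$. So $\alpha$
comes from a unique class $\hat\alpha\in H^1(X,\O_X/\C)$. The sheaf map
$\varphi\mapsto v_\varphi$ sends $\hat\alpha$ to a class
\[
\xi\in H^1\big(Y,T_Y(-\log E)\big).
\]
Represent $\xi$ by a $\bar\partial$-closed form, written locally as
$\sum d\bar z_k\otimes w_k$ with smooth sections $w_k$ of $T_Y(-\log E)$. The operator
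$\sum d\bar z_k\wedge\iota_{w_k}$ is a degree zero derivation of the algebra of smooth
forms, and it commutes with $\bar\partial$. It therefore induces a derivation
$D_\alpha$ of $\bigoplus H^l(Y,\Omega_Y^k)=H^*(Y,\C)$, namely contraction with $\xi$.

Since $\iota_{v_\varphi}\sigma=d\varphi$, the class $D_\alpha\sigma$ is the image of
$\nu^*\hat\alpha$ under $d\colon H^1(Y,\O_Y/\C)\to H^1(Y,\Omega^1_Y)$. This is the
$(1,1)$-component of $\alpha$, up to a universal sign that we absorb into $\xi$. This
proves (1). The $w_k$ are tangent to $E_i$, so the same formula defines an operator
on $H^*(E_i,\C)$ compatible with restriction. This proves (2). In the situation of
(3), $\hat\alpha$ is the image of $L$ under
$\frac1{2\pi i}\log\colon\O_X^*\to\O_X/\C$. Hence $\xi$ restricts to zero on
$\nu^{-1}(U)$, and so does $D_\alpha\beta\in H^2(Y,\O_Y)$. Its pullback to
$H^2(W,\O_W)=H^{0,2}(W)$ then vanishes too.
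\end{proof}

\subsection{Lagrangian fibrations}\label{sec:lag}
In this subsection and the next, $f\colon X\to B$ is a fibration all of whose fiber
components are Lagrangian. Put $g=f\circ\nu$, and choose a dense Zariski open set
$B^\circ\subset B_\reg$ over which $g$ is smooth. The fibers $F_b=g^{-1}(b)$ are
connected, and none of them is contained in $E$.

For local coordinates $z_1,\dots,z_n$ on $B_\reg$, send $dz_k$ to the Hamiltonian
vector field $v_k$ of $z_k\circ f$. This defines a holomorphic bundle map over all of
$g^{-1}(B_\reg)$,
\begin{equation}\label{eq:action}
g^*\Omega^1_B\to T_Y,\quad\eta\mapsto v_\eta,\qquad\text{characterized by }\
\iota_{v_\eta}\sigma=g^*\eta .
\end{equation}
As the fibers are Lagrangian, $dg(v_\eta)=0$ holds on $g^{-1}(B^\circ)\setminus E$,
hence everywhere. In particular the Poisson brackets $v_k(z_l\circ g)$ vanish, so
the $v_k$ commute.

\begin{lem}[Smooth fibers]\label{lem:tori}
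For $b\in B^\circ$ the fiber $F_b$ is an Abelian variety disjoint from $E$, and
\eqref{eq:action} identifies $T_b^*B$ with $H^0(F_b,T_{F_b})$.
\end{lem}

\begin{proof}
The forms $g^*dz_k$ are linearly independent at every point of $F_b$, hence so are
the $v_k$. Their flows give an action of $\C^n$ on $F_b$ with open orbits. The action
is thus transitive, and $F_b$ is a projective complex torus. The flows preserve the
proper subset $F_b\cap E$, which must then be empty.
\end{proof}

\subsection{The Hodge metric on the base}\label{sec:metric}
By Lemma~\ref{lem:tori} we have $T_b^*B=H_1(F_b,\R)$ for $b\in B^\circ$. This gives
the real vector bundle underlying $\Omega^1_{B^\circ}$ a flat structure. Its flat
sections are holomorphic $1$-forms, because they are real combinations of sections
of the period lattice, which varies holomorphically.

Fix a K\"ahler form $\kappa$ on $Y$, and let $\kappa_b$ be the average of
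$\kappa|_{F_b}$ over all translations. It is cohomologous to $\kappa|_{F_b}$. For
$\eta\in T_b^*B$ let $\|\eta\|$ be the length of $v_\eta$ with respect to $\kappa_b$.
This is a Hermitian metric whose imaginary part is flat, being given by the class
$[\kappa]$. Its dual is the special K\"ahler metric of \cite{Fre99}.

\begin{lem}[Properties of the metric]\label{lem:metric}\leavevmode
\begin{enumerate}
\item If $\eta$ is a holomorphic $1$-form on an open set $U\subset B_\reg$, then the
function $\|\eta\|$ on $U\cap B^\circ$ is bounded near each point of $U$.
\item If $\psi\ne0$ is a local holomorphic section of $\O(mK_B)$ on $B^\circ$ with
$m>0$, then $\log\|\psi\|$ is plurisubharmonic.
\item Let $U'$ be a polydisc, $R\subset U'$ a coordinate hyperplane, and
$p\colon U'\to B$ a holomorphic map that takes $U'\setminus R$ locally
biholomorphically into $B^\circ$. Then a holomorphic $1$-form $\eta$ on
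$U'\setminus R$ that is bounded for the pulled back metric extends holomorphically
to $U'$.
\end{enumerate}
\end{lem}

\subsubsection*{Proof of (1)}
The field $v_\eta$ is holomorphic on $g^{-1}(U)$, the map $g$ is proper, and
$\|\eta\|^2$ is an average of $|v_\eta|^2_\kappa$ over the fiber.

\subsubsection*{Proof of (2)}
Choose a flat local symplectic basis $\theta_1,\dots,\theta_{2n}$. By Riemann's
bilinear relations, $\theta_1,\dots,\theta_n$ is a holomorphic frame with Gram matrix
$(\Imag\tau)^{-1}$, where $\tau$ is the holomorphic period matrix. Thus
$\log\|\theta_1\wedge\dots\wedge\theta_n\|^2=-\log\det\Imag\tau$. This is
plurisubharmonic, because $\Imag\tau$ is pluriharmonic and $-\log\det$ is convex on
positive definite matrices.

\subsubsection*{Proof of (3)}
Consider the fiber integral $\Theta=g_*(\sigma\wedge\bar\sigma\wedge\kappa^{n-1})$ on
$B^\circ$. Take coordinates with $dz_1,\dots,dz_n$ orthonormal at $b$. Along $F_b$ we
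can write $\sigma=\sum\phi_k\wedge g^*dz_k$, where the $\phi_k|_{F_b}$ are the
invariant $1$-forms dual to the $v_k$. Hence
\[
\Theta_b=\sum_{k,l}\Big(\int_{F_b}i\phi_k\wedge\bar\phi_l\wedge\kappa_b^{n-1}\Big)\,
i\,dz_k\wedge d\bar z_l=c\sum_k i\,dz_k\wedge d\bar z_k ,
\]
where $c>0$ depends only on $n$ and the volume of the fibers. The boundedness of
$\eta$ therefore gives $i\eta\wedge\bar\eta\le c'\,p^*\Theta$ for a constant $c'$. If
$\varepsilon$ is the Euclidean K\"ahler form on $U'$ and $K\subset U'$ is compact, then
\[
\int_{K\setminus R}i\eta\wedge\bar\eta\wedge\varepsilon^{n-1}\le
c'\int_{Y\times_B(K\setminus R)}
\sigma\wedge\bar\sigma\wedge\kappa^{n-1}\wedge\varepsilon^{n-1}.
\]
The right side is finite: it integrates a smooth form on $Y\times U'$ over a
relatively compact part of a $2n$-dimensional analytic subset. So the coefficients of
$\eta$ are locally square integrable on $U'$, and they extend across $R$.\qed

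\subsection{Rational curves and monodromy}\label{sec:curves}
We collect the general results needed for Theorem~\ref{thm:base}(2). By
\cite{CMSB02}, see also \cite{Keb02}, a Fano $n$-fold is $\P^n$ if all rational curves
through a general point have anticanonical degree at least $n+1$. Combined with the
deformation theory of rational curves, this takes the following form.

\begin{thm}[Minimal rational curves]\label{thm:curves}
Let $B\not\cong\P^n$ be a Fano manifold of dimension $n$. There are a smooth variety
$\cK$, a $\P^1$-bundle $\cU\to\cK$ and a smooth morphism $\mu\colon\cU\to B$, not
constant on any fiber $C$ of $\cU\to\cK$, with the following properties.
\begin{enumerate}
\item On each $C$ we have $\mu^*T_B|_C\cong T^+\oplus\O_C^{\oplus m}$ with $T^+$ ample
and $m>0$.
\item The general fiber of $\mu$ is compact.
\item Let $N$ be a connected component of a fiber of $\mu$. At points with
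$u_1\ne u_2$, the differential of $N\times_\cK\cU\to B$, $(u_1,u_2)\mapsto\mu(u_2)$,
has image $T^+_{u_2}$.
\end{enumerate}
\end{thm}

Here $\cK$ is a component of the space of free rational curves of least anticanonical
degree; see \cite[II.2--II.3]{Kol96}. That degree is at most $n$ by the result just
quoted, and one summand of $\mu^*T_B|_C$ has degree at least two, which gives (1).
Rational curves of bounded degree through a general point are free, so the members
of $\cK$ through such a point cannot break, which gives (2). Part (3) says that the
first order deformations fixing $u_1$, namely the sections of $\mu^*T_B|_C(-u_1)$,
span $T^+$ at $u_2$ \cite[II.3.10]{Kol96}.

\begin{thm}[Monodromy]\label{thm:mon}\leavevmode
\begin{enumerate}
\item Fano manifolds are simply connected \cite{Tak00}.
\item For a dominant morphism $V'\to V$ of smooth varieties, the image of $\pi_1(V')$
has finite index in $\pi_1(V)$ \cite[4.4.17]{Del71}.
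\item Let $W\to V$ be a surjective morphism of projective manifolds, smooth over a
dense Zariski open set $V^\circ$, and let $F$ be a fiber over $V^\circ$. Then the image
of $H^1(W,\R)\to H^1(F,\R)$ is the space of $\pi_1(V^\circ)$-invariants
\cite[4.1.1]{Del71}.
\end{enumerate}
\end{thm}

\section{The Beauville--Bogomolov form}\label{sec:form}

\subsection{Definition}
With our scaling of $\sigma$, the normalized form $q=q_X$ on $H^2(X,\C)$ is
\[
q(\gamma)=\frac n2\int_Y(\sigma\bar\sigma)^{n-1}\gamma^2+(1-n)
\Big(\int_Y\sigma^n\bar\sigma^{n-1}\gamma\Big)
\Big(\int_Y\sigma^{n-1}\bar\sigma^n\gamma\Big).
\]
We use the same letter for its symmetric bilinear form. For
$\alpha,\beta\in H^{1,1}(X)$ and $x,y\in\C$, comparing types gives
\begin{equation}\label{eq:q}
q(x\sigma+\alpha+y\bar\sigma)=xy+q(\alpha),\qquad
q(\alpha,\beta)=\frac n2\int_Y(\sigma\bar\sigma)^{n-1}\alpha\beta .
\end{equation}
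Represent $a$ by the pullback of a Fubini--Study form. Then the integrand for $q(a)$
is non-negative, and it is positive on $Y\setminus E$. So $q(a)>0$. In particular $q$
has rank at least three and is an irreducible polynomial.

\subsection{Isotropic classes}

\begin{pro}[Powers of isotropic classes]\label{pro:iso}
For $\alpha,\beta\in H^{1,1}(X)$ we have
\begin{equation}\label{eq:D}
D_\alpha\beta=-2q(\alpha,\beta)\,\bar\sigma .
\end{equation}
If $\gamma\in H^2(X,\C)$ satisfies $q(\gamma)=0$, then $\gamma^{n+1}=0$ on $Y$, and
$\gamma^n|_{E_i}=0$ for all $i$.
\end{pro}

\begin{proof}
For reasons of type, $D_\alpha\bar\sigma=0$, the class $D_\alpha\beta$ is a multiple
of $\bar\sigma$, and $\sigma^n\bar\sigma^{n-1}\beta=0$. Applying $D_\alpha$ to the
last equation gives
\[
n(\sigma\bar\sigma)^{n-1}\alpha\beta+\sigma^n\bar\sigma^{n-1}D_\alpha\beta=0,
\]
and integration yields \eqref{eq:D}. As $D_\alpha$ is a nilpotent derivation,
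$\exp D_\alpha$ is an algebra automorphism of $H^*(Y,\C)$. It preserves the kernel of
restriction to $E_i$, and
\[
(\exp D_\alpha)(\sigma)=\sigma+\alpha-q(\alpha)\bar\sigma .
\]
The relations $\sigma^{n+1}=0$ and $\sigma^n|_{E_i}=0$ hold because $\dim Y=2n$ and
$\dim E_i=2n-1$. So they also hold for all multiples of the classes
$\sigma+\alpha-q(\alpha)\bar\sigma$. By \eqref{eq:q} these multiples include every
isotropic class with $x\neq0$. Such classes are dense in the irreducible quadric
$\{q=0\}$.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Fujiki relations and the index}

\begin{proof}[Proof of Theorem~\ref{thm:fujiki}, part (1)]
Consider the polynomial $\Phi(\gamma)=\int_Y\gamma^{2n}$ on $H^2(X,\C)$. Its
derivatives of order less than $n$ are integrals of multiples of $\gamma^{n+1}$, so
they vanish on $\{q=0\}$ by Proposition~\ref{pro:iso}. Since $q$ is irreducible,
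$q^n$ divides $\Phi$. Both have degree $2n$, so $\Phi=c\,q^n$ for a constant $c$.
Evaluation at $\sigma+\bar\sigma$ gives $c=\binom{2n}n$.
\end{proof}

Comparing the coefficients of $t$ and $t^2$ in $\Phi(a+t\gamma)=c\,q(a+t\gamma)^n$, we
find
\begin{align}
\int_Y\gamma\,a^{2n-1}&=c\,q(a)^{n-1}q(a,\gamma),\label{eq:lin}\\
(2n-1)\int_Y\gamma^2a^{2n-2}&=c\,q(a)^{n-1}q(\gamma)\qquad\text{if }q(a,\gamma)=0.
\label{eq:quad}
\end{align}

\begin{proof}[Proof of Theorem~\ref{thm:fujiki}, part (2)]
By \eqref{eq:q}, the form $q$ is real on $H^2(X,\R)$ and positive definite on the span
of $\operatorname{Re}\sigma$, $\Imag\sigma$ and $a$. The orthogonal complement $V$ of
this span consists of the real $(1,1)$-classes $\gamma$ with $q(a,\gamma)=0$.

The class $a$ is a limit of K\"ahler classes on $Y$. By the Hodge index theorem, the
form $\int_Y\gamma^2a^{2n-2}$ therefore has at most one positive eigenvalue on
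$H^{1,1}(Y,\R)$. It is positive on $a$, so \eqref{eq:lin} and \eqref{eq:quad} show
that $q\le0$ on $V$.

It remains to see that the radical of $q$ is zero. By \eqref{eq:lin} and
\eqref{eq:quad}, it is the radical of the form $\int_Y\gamma^2a^{2n-2}$ on the
hyperplane $\int_Y\gamma\,a^{2n-1}=0$, so it is defined over $\Q$. A rational class
$\gamma$ in the radical has type $(1,1)$ by \eqref{eq:q}. By the exponential sequence
a positive multiple of $\gamma$ is the class of a Cartier divisor on $X$. This divisor
is numerically trivial by Lemma~\ref{lem:index} in the appendix, so $\gamma=0$.
\end{proof}

\subsection{Fibrations of irreducible symplectic varieties}
We prove the parts of Theorem~\ref{thm:fib} in the order (4), (2) and (3), (1). Let $H$
be a very ample divisor on $B$ and $h=c_1(f^*H)$. Since $h^{2n}=0$ and
$\int_Yh\,a^{2n-1}>0$, the Fujiki relation and \eqref{eq:lin} give $q(h)=0$ and
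$q(a,h)>0$. So we have a second isotropic class
\[
\gamma=a-\frac{q(a)}{2q(a,h)}\,h ,
\]
which agrees with the ample class $a$ on every fiber of $f$.

\subsubsection*{Proof of (4)}
Proposition~\ref{pro:iso} gives $h^{n+1}=0$, so $\dim B\le n$. Let $Z$ be a component
of a fiber $f^{-1}(b)$. Its dimension $k$ satisfies $k\ge2n-\dim B\ge n$. Choose a
subvariety of $Y$ that maps generically finitely onto $Z$, and let $j\colon W\to Y$ be
a projective resolution of it. Then $j^*h=0$, so
\[
\int_Wj^*\gamma^k=\int_Wj^*a^k>0 .
\]
As $\gamma^{n+1}=0$, this forces $k=n$, and hence $\dim B=n$. If $Z$ were contained in
$X_\sing$, then $j$ would factor through some $E_i$, contradicting
$\gamma^n|_{E_i}=0$.

Finally, $f^*\O_B(H)$ is trivial over a neighborhood of $b$.
Proposition~\ref{pro:der}(3) and \eqref{eq:D} give
\[
0=j^*D_ha=-2q(a,h)\,j^*\bar\sigma .
\]
So the holomorphic form $j^*\sigma$ has class zero and therefore vanishes. Thus $Z$
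is Lagrangian.

\subsubsection*{Proof of (2) and (3)}
By (4), Section~\ref{sec:lag} applies. For $b\in B^\circ$, Lemma~\ref{lem:tori} shows
that $f^{-1}(b)$ lies in $X_\reg$ and is isomorphic to the Abelian variety $F_b$. In
particular the closed set $f(X_\sing)$ misses $B^\circ$.

\subsubsection*{Proof of (1)}
We have seen that $\dim B=n$. Fix $b\in B$, and let $M\subset X$ be the intersection
of $n$ general hyperplane sections. By Bertini's theorem $M$ is irreducible, and it is
smooth away from $X_\sing$. By (4), the fiber $f^{-1}(b)$ has dimension $n$ and meets
$X_\sing$ in dimension less than $n$. So $M\cap f^{-1}(b)$ is a non-empty finite
subset of $X_\reg$. Over a Zariski neighborhood of $b$, the variety $M$ is therefore
smooth and $f|_M$ is finite and surjective. By Lemma~\ref{lem:finite} in the appendix,
$B$ is $\Q$-factorial and klt near $b$.

Let $L$ be a Cartier divisor on $B$, and choose $t\in\R$ such that
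$\delta=c_1(f^*L)-th$ satisfies $q(a,\delta)=0$. As $\delta$ comes from $B$, we have
$\delta^{2n}=0$ and so $q(\delta)=0$. But $\delta$ lies in the space $V$, on which $q$
is negative definite. Hence $\delta=0$ and $L\equiv tH$, which shows $\rho(B)=1$.\qed

\subsection{Fibrations of primitive symplectic varieties}

\begin{proof}[Proof of Theorem~\ref{thm:base}, part (1)]
Suppose that $-K_B$ is not ample. By Theorem~\ref{thm:fib}(1), $K_B$ is then ample or
numerically trivial. In the second case it is torsion, since
$H^1(B,\O_B)\subset H^1(X,\O_X)=0$. In both cases there is a non-zero section
$\psi$ of $\O_B(mK_B)$ for some $m>0$.

By Lemma~\ref{lem:metric}(1) and (2), the function $\log\|\psi\|$ is plurisubharmonic
on $B^\circ$ and locally bounded above on $B_\reg$. So it extends to a
plurisubharmonic function on $B_\reg$. As $B$ is normal and projective, any two points
of $B_\reg$ lie on a connected compact curve in $B_\reg$. The maximum principle shows
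that $\|\psi\|$ is constant. By Lemma~\ref{lem:metric}(1) again, $\psi$ has no zero on
$B_\reg$.

The $m$-th roots of $\psi$ thus form a finite \'etale cover $\hat B\to B_\reg$ that
carries a nowhere vanishing $n$-form. Since $f$ is equidimensional, the complement of
$X_0=X_\reg\cap f^{-1}(B_\reg)$ has codimension at least two. The normalization of $X$
in a component of $X_0\times_B\hat B$ is therefore a quasi-\'etale cover $X'$. The
$n$-form pulls back to a non-zero reflexive $n$-form on $X'$ whose square is zero.
As $X$ is primitive symplectic, $n$ must be even and this form must be a multiple of
the pullback of $\omega^{n/2}$. This contradicts $\omega^n\ne0$.
\end{proof}

We turn to part (2) of Theorem~\ref{thm:base}. Assume that $B$ is smooth and
$B\not\cong\P^n$. By part (1) we can take $\cU\to\cK$ and $\mu\colon\cU\to B$ as in
Theorem~\ref{thm:curves}. Put $\Delta=B\setminus B^\circ$. Since $\mu$ is smooth,
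generic smoothness gives a dense Zariski open set $\cK^\circ\subset\cK$ such that the
curves $C$ over $\cK^\circ$ have two properties: $Y_C=Y\times_BC$ is smooth, and $C$
meets $\Delta$ only transversally, at points where $\Delta$ is a smooth divisor. The
curves $C^\circ=C\setminus\mu^{-1}(\Delta)$ then form a topological fiber bundle
$\cU^\circ\to\cK^\circ$. For $u\in C^\circ\subset\cU^\circ$ and $b=\mu(u)$, let
\[
I_u\subset T_b^*B=H_1(F_b,\R)
\]
be the space of $\pi_1(C^\circ,u)$-invariants. These spaces form a flat subbundle of
$\mu^*\Omega_B^1$ on $\cU^\circ$. We reach a contradiction in five steps.
\begin{itemize}
\item[(2a)] $I_u$ is a non-zero complex subspace, and its annihilator lies in $T^+_u$.
\item[(2b)] The $I_u$ come from a flat subbundle $I$ on a finite cover
$p\colon B'\to B$.
\item[(2c)] Vector fields annihilated by $I$ are tangent to the ramification divisor.
\item[(2d)] The cover $p$ is unramified in codimension one.
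\item[(2e)] $H^1(Y,\R)\neq0$.
\end{itemize}

\subsubsection*{Proof of (2a)}
Contraction with $[\kappa]$ is a flat isomorphism $H_1(F_b,\R)\to H^1(F_b,\R)$. It
sends $\eta$ to the real class with $(0,1)$-part $[\iota_{v_\eta}\kappa_b]$. By
Theorem~\ref{thm:mon}(3) and the Hodge decomposition on $Y_C$,
\[
\eta\in I_u\iff[\iota_{v_\eta}\kappa_b]\in
\operatorname{im}\big(H^1(Y_C,\O_{Y_C})\to H^1(F_b,\O_{F_b})\big).
\]
This condition is complex linear in $\eta$. If $\eta$ annihilates $T_u^+$, then by
Theorem~\ref{thm:curves}(1) it extends to a global section of $\mu^*\Omega^1_B|_C$.
By \eqref{eq:action}, $v_\eta$ then extends to a holomorphic vector field on $Y_C$.
Contracting this field with the pullback of $[\kappa]$ in $H^1(Y_C,\Omega^1_{Y_C})$
shows that $\eta\in I_u$. So $I_u$ contains the annihilator of $T^+_u$, which is not
zero.

\subsubsection*{Proof of (2b)}
Fix $u_0\in\cU^\circ$. The stabilizer of $I_{u_0}$ in $\pi_1(B^\circ)$ contains the
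image of $\pi_1(\cU^\circ)$, so it has finite index by Theorem~\ref{thm:mon}(2).
Therefore
\[
B'^\circ=\{(b,J)\mid b\in B^\circ,\ J\subset T_b^*B\text{ is a parallel transport of }
I_{u_0}\}
\]
is a connected finite \'etale cover of $B^\circ$. Let $p\colon B'\to B$ be the
normalization of $B$ in it. The map $u\mapsto(\mu(u),I_u)$ lifts $\mu$ over
$\cU^\circ$. As $\cU$ is normal and $p$ is finite, it extends to a dominant morphism
$\mu'\colon\cU\to B'$ with $p\circ\mu'=\mu$.

The spaces $J$ form a flat subbundle $I\subset\Omega^1_{B'^\circ}$. By (2a) it is a
complex subbundle over the dense set $\mu'(\cU^\circ)$, hence everywhere. Let
$\cF\subset T_{B'^\circ}$ be its annihilator, and let $\pi$ be the orthogonal
projection of $T_{B'^\circ}$ onto $\cF$. The transpose $\pi^\vee$ is the orthogonal
projection of $\Omega^1_{B'^\circ}$ with kernel $I$. Since $I$ is complex, its
orthogonal complement can be computed with the imaginary part of the metric, and so
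it is flat. Thus the complex linear map $\pi^\vee$ takes flat sections to flat
sections. These are holomorphic and span $\Omega^1_{B'^\circ}$ locally, so $\pi$ is
holomorphic.

\medskip
For the next two steps, suppose that $p$ ramifies along a divisor. Near a general
point of this divisor choose a polydisc $U'\subset B'$ with coordinates
$(s,y)=(s,y_1,\dots,y_{n-1})$, and coordinates $(t,y)$ on $B$, such that
\[
p(s,y)=(s^k,y),\qquad k\ge2,\qquad\Delta=\{t=0\}.
\]
Put $R=\{s=0\}\subset U'$. The differential of $\mu=p\circ\mu'$ is surjective
everywhere, while that of $p$ is not surjective along $R$. Hence
\begin{equation}\label{eq:miss}
\mu'(\cU)\cap R=\emptyset .
\end{equation}

\subsubsection*{Proof of (2c)}
Let $w$ be a holomorphic vector field on $U'$ that lies in $\cF$ away from $R$. If $w$
is not tangent to $R$, then the integral curves of $w$ that meet $R$ cover a non-empty
open subset of $U'$. As $\mu'$ is dominant, this subset contains a point $\mu'(u)$ such
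that $u\in\cU^\circ$ and the fiber of $\mu$ through $u$ is compact. Let $N$ be the
connected component of $u$ in this fiber. Then $S=N\times_\cK\cU$ is a compact
connected manifold. The image $P$ of
\[
e\colon S\to B',\qquad(u_1,u_2)\mapsto\mu'(u_2),
\]
is a closed subvariety containing $\mu'(u)$, and it misses $R$ by \eqref{eq:miss}.

The points with $u_1\neq u_2$ and $u_2\in\cU^\circ$ are dense in $S$. At such a point
the image of $de$ contains $\cF$, by Theorem~\ref{thm:curves}(3) and (2a). So if a
local holomorphic function $\varphi$ on $U'$ vanishes on $P$, then $w(\varphi)$
vanishes on a dense subset of $P$, and hence on $P$. Thus the flow of $w$ preserves
$P\cap U'$. But the integral curve through $\mu'(u)$ meets $R$, a contradiction.

\subsubsection*{Proof of (2d)}
Let $w$ be any holomorphic vector field on $U'$. We claim that $\pi w$ extends to a
holomorphic vector field on $U'$ tangent to $R$. By Lemma~\ref{lem:metric}(1), after
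shrinking $U'$, the forms $dt$ and $dy_i$ have bounded norm. So do their orthogonal
projections $\pi^\vee dt$ and $\pi^\vee dy_i$, which are therefore holomorphic on $U'$
by Lemma~\ref{lem:metric}(3). Hence the functions
\[
dy_i(\pi w)\qquad\text{and}\qquad dt(\pi w)=ks^{k-1}\,ds(\pi w)
\]
are holomorphic on $U'$. If the meromorphic function $ds(\pi w)$ had order $-l\le0$
along $R$, then $s^l\pi w$ would be a holomorphic vector field in $\cF$ that is not
tangent to $R$. This is excluded by (2c), which proves the claim.

Consequently the matrix $\Pi(s,y)$ of $\pi$ in the frame
$s\partial_s,\partial_{y_1},\dots,\partial_{y_{n-1}}$ is holomorphic on all of $U'$.
This frame is pulled back from $B$, because $s\partial_s=kt\partial_t$. Let
$\zeta\neq1$ be a $k$-th root of unity. For $s\ne0$, the matrices $\Pi(s,y)$ and
$\Pi(\zeta s,y)$ then describe, in the same basis, two orthogonal projections of the
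same Hermitian space $T_{(s^k,y)}B$. Their difference is self-adjoint, so the
holomorphic function
\[
\tr\Big(\big(\Pi(s,y)-\Pi(\zeta s,y)\big)^2\Big)
\]
is real, and hence constant. It vanishes for $s=0$, so it vanishes identically. A
self-adjoint operator whose square has trace zero is zero, so the two projections
agree. Thus the distinct points $(s,y)$ and $(\zeta s,y)$ of $B'^\circ$ give the same
pair $(b,J)$, which is absurd. Therefore $p$ ramifies along no divisor.

\subsubsection*{Proof of (2e)}
By (2d) and purity of the branch locus, $p$ is \'etale. As $B$ is simply connected,
$p$ is an isomorphism, and $I$ is a non-zero flat subbundle of $\Omega^1_{B^\circ}$.
Let $C$ be a curve over $\cK^\circ$. Every prime divisor in $\Delta$ is ample because
$\rho(B)=1$, so $C$ meets it, and does so transversally. Since $\pi_1(C^\circ)$ acts
trivially on $I$, a small loop around any such divisor acts trivially on $I$. The
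conjugates of these loops generate $\pi_1(B^\circ)$, again because $\pi_1(B)=1$.

So $H^1(F_b,\R)\cong H_1(F_b,\R)$ contains non-zero $\pi_1(B^\circ)$-invariants, and
$H^1(Y,\R)\ne0$ by Theorem~\ref{thm:mon}(3). This contradicts
$H^1(Y,\O_Y)=H^1(X,\O_X)=0$ and completes the proof of Theorem~\ref{thm:base}.\qed

\section*{Appendix}

The two lemmas below are standard; compare \cite[Chapter~I, \S4]{Kle66} and
\cite[5.16, 5.20]{KM98}.

\begin{lem}[Numerical triviality]\label{lem:index}
Let $L$ and $A$ be Cartier divisors on a projective variety of dimension $d\ge2$, with
$A$ very ample. If $L\cdot A^{d-1}=L^2\cdot A^{d-2}=0$, then $L\equiv0$.
\end{lem}

\begin{proof}
Let $C$ be an irreducible curve. For $m\gg0$ the members of $|mA|$ containing $C$
embed the complement of $C$. By Bertini's theorem, $d-2$ general such members cut out
an irreducible surface $S\supset C$. On a resolution of $S$ we have $A^2>0$ and
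$L\cdot A=L^2=0$. So $L$ is numerically trivial there by the Hodge index theorem, and
$L\cdot C=0$.
\end{proof}

\begin{lem}[Finite images of smooth varieties]\label{lem:finite}
If $\phi\colon M\to U$ is a finite surjective morphism from a smooth variety to a
normal variety, then $U$ is $\Q$-factorial and klt.
\end{lem}

\begin{proof}
Let $G$ be a Weil divisor on $U$ and $b\in U$. Pull $G$ back over $U_\reg$ and take
the closure in $M$. This divisor is principal near the finite set $\phi^{-1}(b)$, and
the norm of an equation for it defines $(\deg\phi)\,G$ near $b$. So $U$ is
$\Q$-factorial. We can now write $\phi^*K_U=K_M-R_\phi$ with $R_\phi$ the effective
ramification divisor. All discrepancies of $(M,-R_\phi)$ are non-negative. By
\cite[Proposition~5.20]{KM98}, the condition that all discrepancies exceed $-1$ passes
from $(M,-R_\phi)$ to $(U,0)$. So $U$ is klt.
\end{proof}

\begin{thebibliography}{CMSB02}

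\bibitem[BL22]{BL22} B.~Bakker and C.~Lehn, \emph{The global moduli theory of
symplectic varieties}, J. reine angew. Math. \textbf{790} (2022).

\bibitem[BS]{BS} B.~Bakker and C.~Schnell, \emph{A Hodge-theoretic proof of Hwang's
theorem on base manifolds of Lagrangian fibrations}, Ann. Inst. Fourier,
doi:10.5802/aif.3786; arXiv:2311.08977.

\bibitem[Bea83]{Bea83} A.~Beauville, \emph{Vari\'et\'es k\"ahleriennes dont la
premi\`ere classe de Chern est nulle}, J. Differential Geom. \textbf{18} (1983).

\bibitem[Bea00]{Bea00} A.~Beauville, \emph{Symplectic singularities}, Invent. Math.
\textbf{139} (2000).

\bibitem[Bog96]{Bog96} F.~Bogomolov, \emph{On the cohomology ring of a simple
hyperk\"ahler manifold (on the results of Verbitsky)}, Geom. Funct. Anal. \textbf{6}
(1996).

\bibitem[CMSB02]{CMSB02} K.~Cho, Y.~Miyaoka and N.~I. Shepherd-Barron,
\emph{Characterizations of projective space and applications to complex symplectic
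manifolds}, Adv. Stud. Pure Math. \textbf{35} (2002).

\bibitem[Del71]{Del71} P.~Deligne, \emph{Th\'eorie de Hodge II}, Publ. Math. IH\'ES
\textbf{40} (1971).

\bibitem[Del74]{Del74} P.~Deligne, \emph{Th\'eorie de Hodge III}, Publ. Math. IH\'ES
\textbf{44} (1974).

\bibitem[Fre99]{Fre99} D.~Freed, \emph{Special K\"ahler manifolds}, Comm. Math. Phys.
\textbf{203} (1999).

\bibitem[Fuj87]{Fuj87} A.~Fujiki, \emph{On the de Rham cohomology group of a compact
K\"ahler symplectic manifold}, Adv. Stud. Pure Math. \textbf{10} (1987).

\bibitem[GKK10]{GKK10} D.~Greb, S.~Kebekus and S.~Kov\'acs, \emph{Extension theorems
for differential forms and Bogomolov--Sommese vanishing on log canonical varieties},
Compos. Math. \textbf{146} (2010).

\bibitem[HM22]{HM22} D.~Huybrechts and M.~Mauri, \emph{Lagrangian fibrations}, Milan
J. Math. \textbf{90} (2022); arXiv:2108.10193.

\bibitem[Hwa08]{Hwa08} J.-M. Hwang, \emph{Base manifolds for fibrations of projective
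irreducible symplectic manifolds}, Invent. Math. \textbf{174} (2008).

\bibitem[Kal06]{Kal06} D.~Kaledin, \emph{Symplectic singularities from the Poisson
point of view}, J. reine angew. Math. \textbf{600} (2006).

\bibitem[KL25]{KL25} L.~Kamenova and C.~Lehn, \emph{Non-hyperbolicity of holomorphic
symplectic varieties}, \'Epijournal G\'eom. Alg\'ebrique \textbf{9} (2025), Art.~22.

\bibitem[Keb02]{Keb02} S.~Kebekus, \emph{Characterizing the projective space after
Cho, Miyaoka, Mori and Shepherd-Barron}, in: Complex geometry (G\"ottingen, 2000),
Springer, 2002.

\bibitem[Kle66]{Kle66} S.~Kleiman, \emph{Toward a numerical theory of ampleness},
Ann. of Math. \textbf{84} (1966).

\bibitem[Kol96]{Kol96} J.~Koll\'ar, \emph{Rational curves on algebraic varieties},
Springer, 1996.

\bibitem[Kol07]{Kol07} J.~Koll\'ar, \emph{Lectures on resolution of singularities},
Princeton Univ. Press, 2007.

\bibitem[KM98]{KM98} J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic
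varieties}, Cambridge Univ. Press, 1998.

\bibitem[Kov99]{Kov99} S.~Kov\'acs, \emph{Rational, log canonical, Du Bois
singularities: on the conjectures of Koll\'ar and Steenbrink}, Compos. Math.
\textbf{118} (1999).

\bibitem[LT24]{LT24} Y.~Li and V.~Tosatti, \emph{Special K\"ahler geometry and
holomorphic Lagrangian fibrations}, C. R. Math. \textbf{362} (2024).

\bibitem[LL97]{LL97} E.~Looijenga and V.~Lunts, \emph{A Lie algebra attached to a
projective variety}, Invent. Math. \textbf{129} (1997).

\bibitem[Mat99]{Mat99} D.~Matsushita, \emph{On fibre space structures of a projective
irreducible symplectic manifold}, Topology \textbf{38} (1999); Addendum, \textbf{40}
(2001).

\bibitem[Mat00]{Mat00} D.~Matsushita, \emph{Equidimensionality of Lagrangian
fibrations on holomorphic symplectic manifolds}, Math. Res. Lett. \textbf{7} (2000).

\bibitem[Mat01]{Mat01} D.~Matsushita, \emph{Fujiki relation on symplectic varieties},
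arXiv:math/0109165.

\bibitem[Mat15]{Mat15} D.~Matsushita, \emph{On base manifolds of Lagrangian
fibrations}, Sci. China Math. \textbf{58} (2015).

\bibitem[OAI26]{OAI26} OpenAI, \emph{Projective-space bases of Lagrangian fibrations},
preprint (2026), github.com/openai/math.

\bibitem[Sch20]{Sch20} M.~Schwald, \emph{Fujiki relations and fibrations of
irreducible symplectic varieties}, \'Epijournal G\'eom. Alg\'ebrique \textbf{4}
(2020), Art.~7.

\bibitem[Tak00]{Tak00} S.~Takayama, \emph{Simple connectedness of weak Fano
varieties}, J. Algebraic Geom. \textbf{9} (2000).

\bibitem[Tig22]{Tig22} B.~Tighe, \emph{The LLV algebra for primitive symplectic
varieties with isolated singularities}, arXiv:2211.06776.

\bibitem[Ver96]{Ver96} M.~Verbitsky, \emph{Cohomology of compact hyperk\"ahler
manifolds and its applications}, Geom. Funct. Anal. \textbf{6} (1996).

\end{thebibliography}

\end{document}
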